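# A short elementary proof of the Gilboa–Peled theorem on equal-weight quadrature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilboa and Peled determined, up to constants, how many nodes an equal-weight quadrature of degree $n$ needs for a doubling weight on the circle or on an interval. We give a short, self-contained proof of their theorem. For the upper bound, we minimize the squared quadrature error over a small box and show that the minimum is zero. For the lower bound, we apply the inequality $\sum a_j^2\le(\sum a_j)^2$ to the values of one nonnegative polynomial. No fixed point theorem and no weighted polynomial inequality is used.

## 1. Introduction

### The theorem

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let $\mathcal T_n$ be the space of real trigonometric polynomials of degree at most $n$. An *equal-weight rule*, or *Chebyshev-type quadrature*, of degree $n$ for a Borel probability measure $\mu$ on $\mathbb T$ is a list of nodes $x_1,\dots,x_N$, not necessarily distinct, such that
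$$\frac1N\sum_{j=1}^N q(x_j)=\int q\,d\mu\qquad\text{for all }q\in\mathcal T_n .$$
For a probability measure $\nu$ on $[-1,1]$ the definition is the same, with nodes in $[-1,1]$ and algebraic polynomials of degree at most $n$.

Write $B(a,r)$ for the closed arc with centre $a$ and radius $r$, which is all of $\mathbb T$ if $r\ge\pi$. Write $I(z,r)=[z-r,z+r]$. For $L\ge2$, we call $\mu$, respectively $\nu$, *$L$-doubling* if
$$\mu(B(a,2r))\le L\,\mu(B(a,r)),\qquad\text{respectively}\qquad \nu(I(z,2r))\le L\,\nu(I(z,r)),$$
for all $r>0$ and all $a\in\mathbb T$, respectively all $z\in[-1,1]$. Put
$$R_\mu(n)=\sup_{a\in\mathbb T}\frac1{\mu(B(a,1/n))},\qquad R_\nu(n)=\sup_{|z|\le1}\frac1{\nu(I(z,\Delta_n(z)))},$$
where $\Delta_n(z)=\sqrt{1-z^2}/n+1/n^2$. For doubling measures these numbers are finite and at least $1$.

**Theorem 1** (Gilboa and Peled [4]). *For every $L\ge2$ there are constants $c(L),C(L)>0$ with the following property. Let $\sigma$ be an $L$-doubling probability measure on $\mathbb T$ or on $[-1,1]$, and let $n\ge1$.*

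*(a) For every integer $N\ge C(L)R_\sigma(n)$, there is an equal-weight rule of degree $n$ for $\sigma$ with exactly $N$ nodes.*

*(b) Every equal-weight rule of degree $n$ for $\sigma$ has at least $c(L)R_\sigma(n)$ nodes.*

Normalizing a weight function to have integral $1$ gives Theorems 1.1 and 1.2 of [4] in full. In [4], the doubling condition for a periodic weight is stated for intervals of the real line. It implies the condition for arcs with the same $L$.

### Previous results and proofs

Bernstein [1] showed that the constant weight on $[-1,1]$ needs order $n^2$ nodes. Kuijlaars [6] treated Jacobi weights with nonnegative exponents, and Kane [5] treated exponents at least $-1/2$.

The proof of Theorem 1 in [4] has three parts.

* The upper bound combines Kane's existence theorem [5], a weighted polynomial inequality of Mastroianni and Totik [7], and Bernstein's inequality. Kane's theorem is proved by constructing a polytope in moment space, triangulating it, defining nodes that vary continuously over it, and applying Brouwer's fixed point theorem.
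* The lower bound first uses a sign-changing polynomial to find a node near any given point. A second polynomial then bounds the weight of that node.
* The passage to the interval uses two separate computations, one for the doubling property and one for $R$.

Dai and Feng [3] extended the theorem to spheres, balls and simplexes, with distinct nodes, and noted that their method also covers the circle. They follow the Brouwer degree method of Bondarenko, Radchenko and Viazovska [2], which also underlies recent work such as [10]. These are the only proofs of Theorem 1 that I know of.

### What is new

The contribution of this paper is the proof, which simplifies all three parts.

1. The upper bound uses the first derivative test at the minimum of a function on a box. This replaces both Kane's theorem and the Mastroianni–Totik inequality. The argument gives a criterion valid for *every* probability measure (Proposition 2), and the explicit constant $C(L)=L^6$ on the circle.
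2. The lower bound follows from the one-line inequality (5). No node has to be located.
3. One comparison, (8), gives both facts needed to pass to the interval.

Several ingredients are borrowed. Starting from an approximate rule and moving its nodes until the gain exceeds the initial error is the strategy of [2]. Sloan and Womersley [9] showed that on the sphere a stationary point of the squared error is an exact rule, *provided* that its nodes are dense enough. Here a box constraint keeps the nodes dense, and an estimate in the spirit of [2] handles minima on the boundary of the box. Inequality (2) is a case of Koksma's inequality. Powers of the Fejér kernel and the substitution $z=\cos u$ are standard and are also used in [4].

No result from these references is assumed below.

## 2. The upper bound on the circle

Write $\|f\|_1=\int_0^{2\pi}|f(t)|\,dt$. The Fejér kernel
$$F_m(t)=\sum_{|k|<m}\Bigl(1-\frac{|k|}m\Bigr)e^{ikt}=\frac1m\Bigl(\frac{\sin(mt/2)}{\sin(t/2)}\Bigr)^2$$
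is nonnegative and has mean $1$. We need Bernstein's inequality in the weak form
$$\|q'\|_1\le 2n\|q\|_1\qquad(q\in\mathcal T_n).\tag{1}$$
Here is F. Riesz's proof [8]. For $|k|\le n$, the $k$-th Fourier coefficient of $G(t)=in(e^{int}-e^{-int})F_n(t)$ is $ik$. Hence $q'(s)=\frac1{2\pi}\int_0^{2\pi}q(s-t)G(t)\,dt$, and (1) follows from $|G|\le2nF_n$.

**Proposition 2.** *Let $\mu$ be any Borel probability measure on $\mathbb T$, and let $n,N$ be positive integers. Divide $\mathbb T$ into $M=200n$ arcs $J_k=((k-1)h,kh]$ of length $h=2\pi/M$. If $\mu(J_k)\ge1/N$ for every $k$, then $\mu$ has an equal-weight rule of degree $n$ with exactly $N$ nodes.*

*Proof.* For $x\in\mathbb R^N$ and $q\in\mathcal T_n$, put
$$E_x(q)=\sum_{j=1}^N q(x_j)-N\int q\,d\mu .$$
We must find $x$ for which the linear functional $E_x$ is zero.

**Step 1: start from the quantiles.** Let $g(t)=N\mu((0,t])$ for $0\le t\le2\pi$. The step function $\lfloor g\rfloor$ is right-continuous and increases from $0$ to $N$. Let $y_1,\dots,y_N\in(0,2\pi]$ be its jump points, counted with multiplicity. Since $g$ increases by at least $1$ across each $J_k$, each $J_k$ contains a jump point. Relabel the points so that
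$$y_k\in J_k\qquad(1\le k\le M).$$
The function $g-\lfloor g\rfloor$ vanishes at $0$ and at $2\pi$. Integrating by parts and using $\int_0^{2\pi}q'=0$, we get
$$E_y(q)=\int_{(0,2\pi]}q\,d(\lfloor g\rfloor-g)=\int_0^{2\pi}\Bigl(g-\lfloor g\rfloor-\frac12\Bigr)q'\,dt\le\frac12\|q'\|_1 .\tag{2}$$

**Step 2: minimize the squared error.** Fix a basis $(\varphi_i)$ of $\mathcal T_n$. Let $x$ minimize
$$\Phi(x)=\sum_i E_x(\varphi_i)^2$$
on the compact box
$$|x_k-y_k|\le h\quad(k\le M),\qquad x_j=y_j\quad(j>M).$$
For this $x$, define $p=\sum_iE_x(\varphi_i)\varphi_i\in\mathcal T_n$. Then
$$\Phi(x)=E_x(p),\qquad \frac{\partial\Phi}{\partial x_k}(x)=2p'(x_k).$$
Let $k\le M$. By minimality, $x_k=y_k-h$ if $p'(x_k)>0$, and $x_k=y_k+h$ if $p'(x_k)<0$. So in every case
$$p'(x_k)(y_k-x_k)=h\,|p'(x_k)|.\tag{3}$$

**Step 3: the minimum is zero.** For $k\le M$, put $U_k=[y_k-h,y_k+h]$ and $\varepsilon_k=\int_{U_k}|p''|$. The interval $U_k$ contains $x_k$ and $J_k$, and $|p'(t)-p'(x_k)|\le\varepsilon_k$ for all $t\in U_k$. Using (3), we get
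$$p(y_k)-p(x_k)\ \ge\ h|p'(x_k)|-h\varepsilon_k\ \ge\ \int_{J_k}|p'|-2h\varepsilon_k .\tag{4}$$
On the circle, $U_k$ lies in the union of $J_k$ and its two neighbours. Together with (1), this gives
$$\sum_{k\le M}\varepsilon_k\le3\|p''\|_1\le6n\|p'\|_1 .$$
Summing (4) and using (2), we obtain
$$\Phi(x)=E_x(p)=E_y(p)-\sum_{k\le M}\bigl(p(y_k)-p(x_k)\bigr)\le\Bigl(\frac12-1+12nh\Bigr)\|p'\|_1\le0,$$
because $12nh=3\pi/25<1/2$. But $\Phi(x)$ is a sum of squares, so $E_x(\varphi_i)=0$ for every $i$. ∎

**Proof of Theorem 1(a) on $\mathbb T$.** Since $h/2=\pi/(200n)>1/(64n)$, each $J_k$ contains a closed arc of radius $2^{-6}/n$. If $\mu$ is $L$-doubling, it follows that $\mu(J_k)\ge L^{-6}/R_\mu(n)$. So Proposition 2 applies to every integer $N\ge L^6R_\mu(n)$. ∎

## 3. The lower bound on the circle

**Proof of Theorem 1(b) on $\mathbb T$.** Let $x_1,\dots,x_N$ be an equal-weight rule of degree $n$ for an $L$-doubling measure $\mu$. If $K\ge0$ is a trigonometric polynomial of degree at most $n/2$, the rule is exact for both $K$ and $K^2$. Therefore
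$$\int K^2d\mu=\frac1N\sum_jK(x_j)^2\le\frac1N\Bigl(\sum_jK(x_j)\Bigr)^2=N\Bigl(\int K\,d\mu\Bigr)^2.\tag{5}$$

Fix $a\in\mathbb T$ and set
$$\ell=\lceil\log_2L\rceil,\qquad m=\Bigl\lceil\frac n{2\ell}\Bigr\rceil,\qquad r=\frac\pi m,\qquad K(t)=\Bigl(\frac{F_m(t-a)}m\Bigr)^{\ell}.$$
Then $0\le K\le1$, and $K$ has degree $\ell(m-1)\le n/2$. The bounds $2s/\pi\le\sin s\le s$ on $[0,\pi/2]$ give
$$\frac{F_m(t)}m\ge\frac4{\pi^2}>\frac14\quad(|t|\le r),\qquad \frac{F_m(t)}m\le\frac{r^2}{t^2}\quad(0<|t|\le\pi).$$
Thus $K\ge4^{-\ell}$ on $B(a,r)$, and $K\le4^{-i\ell}\le L^{-2i}$ outside $B(a,2^ir)$ for every integer $i\ge0$.

Let $b=\mu(B(a,r))>0$. By doubling, the set $B(a,2^{i+1}r)\setminus B(a,2^ir)$ has measure at most $L^{i+1}b$. Hence
$$\int K^2d\mu\ge16^{-\ell}b,\qquad \int K\,d\mu\le b+\sum_{i\ge0}L^{-2i}L^{i+1}b\le3Lb .$$
Now (5) gives $N\ge16^{-\ell}/(9L^2b)$.

Finally, $r\le2\pi\ell/n\le2^{\ell+2}/n$, so $b\le L^{\ell+2}\mu(B(a,1/n))$. Taking the supremum over $a$, we conclude that
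$$N\ge\frac{R_\mu(n)}{9\cdot16^{\ell}L^{\ell+4}} .$$
The denominator depends only on $L$. ∎

## 4. The interval

**Proof of Theorem 1 on $[-1,1]$.** Let $\nu$ be an $L$-doubling probability measure on $[-1,1]$. Let $\mu$ be the probability measure on $\mathbb T$ that is invariant under $t\mapsto-t$ and whose image under $\cos$ is $\nu$.

If $(x_j)$ is an equal-weight rule of degree $n$ for $\mu$, then $(\cos x_j)$ is one for $\nu$. Conversely, if $z_1,\dots,z_N$ is such a rule for $\nu$, then the $2N$ points $\pm\arccos z_j$ form one for $\mu$. Indeed, $\cos kt$ is a polynomial of degree $k$ in $\cos t$, and $\sin kt$ is odd. By the theorem on the circle, it therefore suffices to prove that
$$\mu\text{ is }2L^6\text{-doubling}\qquad\text{and}\qquad R_\nu(n)\le R_\mu(n)\le2L^4R_\nu(n).\tag{6}$$

By symmetry, we need only consider arcs with centre $u\in[0,\pi]$. Fix such a $u$, and put
$$z=\cos u,\qquad d(r)=r\sin u+r^2 .$$
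For $v\in[0,\pi]$, let $s=|u-v|$ and $S=\sin\frac{u+v}2$. Concavity of the sine gives $S\ge\frac12\sin u$. Since $\frac s2\le\frac{u+v}2\le\pi-\frac s2$, we also have $S\ge\sin\frac s2\ge\frac s\pi$. Since the sine is $1$-Lipschitz, $S\le\sin u+s$. Thus
$$\tfrac18(\sin u+s)\le S\le\sin u+s .$$
Combining this with $|\cos u-\cos v|=2S\sin\frac s2$ and $\frac s2\le2\sin\frac s2\le s$ gives
$$\frac{d(s)}{16}\le|\cos u-\cos v|\le d(s).\tag{7}$$

For $r>0$, let $A=[u-r,u+r]\cap[0,\pi]$. Since $d$ is strictly increasing, (7) shows that
$$I\bigl(z,d(r)/16\bigr)\cap[-1,1]\subseteq\cos A\subseteq I\bigl(z,d(r)\bigr).$$
Also $A\subseteq B(u,r)\subseteq A\cup(-A)$, so $\frac12\nu(\cos A)\le\mu(B(u,r))\le\nu(\cos A)$. Using the doubling property of $\nu$ four times, we obtain
$$\frac1{2L^4}\,\nu\bigl(I(z,d(r))\bigr)\le\mu(B(u,r))\le\nu\bigl(I(z,d(r))\bigr)\qquad(r>0).\tag{8}$$

Both claims in (6) follow from (8). First, $d(2r)\le4d(r)$, so
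$$\mu(B(u,2r))\le L^2\,\nu\bigl(I(z,d(r))\bigr)\le2L^6\mu(B(u,r)).$$
Second, $d(1/n)=\Delta_n(z)$, so (8) with $r=1/n$ gives the comparison of $R_\mu(n)$ with $R_\nu(n)$. ∎

**Remark.** The proof of Proposition 2 uses minimality only through (3). So *every* point of the box that satisfies the first-order conditions for a minimum of $\Phi$ is an exact rule. A rule of optimal order can therefore be obtained from a box-constrained least-squares problem in $200n$ variables that has no spurious stationary points, however large $N$ is. This bears on the question about algorithms in [4, Section 5], although we make no claim about running time.

## References

1. S. N. Bernstein, *On quadrature formulas with positive coefficients* (Russian), Izv. Akad. Nauk SSSR Ser. Mat. **1** (1937), 479–503.
2. A. Bondarenko, D. Radchenko and M. Viazovska, *Optimal asymptotic bounds for spherical designs*, Ann. of Math. **178** (2013), 443–452.
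3. F. Dai and H. Feng, *Chebyshev-type cubature formulas for doubling weights on spheres, balls and simplexes*, arXiv:1705.04864.
4. S. Gilboa and R. Peled, *Chebyshev-type quadratures for doubling weights*, Constr. Approx. **45** (2017), 193–216; arXiv:1507.01505.
5. D. M. Kane, *Small designs for path-connected spaces and path-connected homogeneous spaces*, Trans. Amer. Math. Soc. **367** (2015), 6387–6414; arXiv:1112.4900.
6. A. B. J. Kuijlaars, *Chebyshev-type quadrature for Jacobi weight functions*, J. Comput. Appl. Math. **57** (1995), 171–180.
7. G. Mastroianni and V. Totik, *Weighted polynomial inequalities with doubling and $A_\infty$ weights*, Constr. Approx. **16** (2000), 37–71.
8. F. Riesz, *Sur les polynômes trigonométriques*, C. R. Acad. Sci. Paris **158** (1914), 1657–1661.
9. I. H. Sloan and R. S. Womersley, *A variational characterisation of spherical designs*, J. Approx. Theory **159** (2009), 308–318.
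10. Zhiqiang Xu and Zili Xu, *Spherical $t$-designs on $\mathbb S^2$ with $54t^2$ points*, arXiv:2609.15016.
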